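\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Du}{\partial_\omega u}
\newcommand{\DDu}{\partial^2_{\omega\omega}u}

\begin{document}

\title{\textbf{A Finite Dimensional Approach to the Functional It\^o Formula
for Volterra Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional It\^o formula of Viens and Zhang for
Volterra SDEs. One argument covers both regular and singular coefficients. We
interpolate the forward curve linearly on a grid, apply the classical It\^o
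formula to its finitely many nodal values, and let the mesh tend to zero. A
weighted supremum norm absorbs the singularity on the diagonal, so the limit
is taken by bounded convergence. The only stochastic estimate is one
application of Kolmogorov's criterion. The proof also shows that the moment,
polynomial growth and uniform continuity hypotheses of the original theorems
can be dropped.
\end{abstract}

\section{Introduction}

\subsection{Background and the main ideas}

This paper reduces the functional It\^o formula of Viens \& Zhang
\cite[Theorems 3.10 and 3.17]{VZ} to the It\^o formula in Euclidean space. To
describe the problem, take a Brownian motion $W$, a kernel such as
$K(s,r)=(s-r)^{H-\frac12}$, and set
\[
X_t=\int_0^tK(t,r)dW_r,\qquad Z^t_s=\int_0^{t\wedge s}K(s,r)dW_r .
\]
The path $Z^t$ follows $X$ up to time $t$ and then continues along the forward
curve $\Theta^t_s=\mathbb E[X_s|\mathcal F_t]$. The process $X$ is in general
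not a semimartingale. Nevertheless, it is shown in \cite{VZ} that for smooth
functionals $u$,
\begin{equation}\label{intro}
du(t,Z^t)=\Big[\partial_tu+\frac12\la\DDu,(K^t,K^t)\ra\Big]dt
+\la\Du,K^t\ra dW_t,\qquad K^t:=K(\cdot,t),
\end{equation}
where the derivatives in $\omega$ perturb the path on $[t,T]$ only.

Suppose that $u$ is a function of finitely many values
$\omega_{s_1},\dots,\omega_{s_m}$, and that $t<\min_js_j$. Then \eqref{intro}
is the classical It\^o formula for the martingale
$t\mapsto(Z^t_{s_1},\dots,Z^t_{s_m})$. Our first idea is to arrange for this
to be the situation on every cell of a grid. We replace the curve by its
linear interpolation, and during the time interval $[t_{i-1},t_i]$ we update
only the part of it which lies over $[t_{i+1},T]$. This produces an exact
identity with no remainder. The approximating paths converge simply because
$(t,s)\mapsto Z^t_s$ is uniformly continuous, and the gap between $t_i$ and
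$t_{i+1}$ keeps the kernel away from its singularity.

Our second idea is to measure directions in the weighted norm
\begin{equation}\label{norm}
\|\eta\|_{t,\gamma}:=\sup_{t<s\le T}(s-t)^\gamma|\eta_s| .
\end{equation}
When $H<\frac12$ the direction $K^t$ is unbounded, and \cite{VZ} assumes that
the derivatives of $u$ vanish on the diagonal at a rate $\alpha>\frac12-H$.
Choose $\gamma$ between $\frac12-H$ and $\alpha$. In the norm \eqref{norm} the
derivatives of $u$ are then bounded, and $K^t$ is a limit of continuous paths.
The singular case thus has the same proof as the regular case, which
corresponds to $\gamma=0$.

\subsection{Relation to earlier work}

Functional It\^o calculus for semimartingales is due to Dupire \cite{Dupire}
and Cont \& Fourni\'e \cite{CF1,CF2}. The closest ancestor of our argument is
the proof of \cite[Theorem 4.1]{CF2}. It splits each increment into a time
step and a space step, and treats the space step by the classical It\^o
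formula. We borrow this scheme. In \cite{CF2} the space step is finite
dimensional from the outset, whereas here a whole curve moves, possibly in an
unbounded direction.

The formula, its state variable and its derivatives all come from Viens \&
Zhang \cite{VZ}. They prove the regular case by a second order Taylor
expansion on path space. This needs moment bounds for increments in the
supremum norm, a lemma exchanging linear and bilinear forms with path valued
stochastic integrals, and estimates of several remainders. For the singular
case they construct a second process with truncated coefficients, estimate its
distance from the first, and take another limit. We need none of these steps.
We do keep their use of Kolmogorov's criterion, and the dyadic sum in Lemma
\ref{lem-weight} is a form of the one in Step 1 of their proof of Theorem 3.17.
Bonesini, Jacquier, \& Pannier \cite[Section 2.2]{BJP} adapted the same proof
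to faster growth and to the condition \eqref{product} below, which we take
from them.

Another line of work lifts the equation to a Hilbert space; see Huber
\cite{Huber}, Possama\"i \& Talbi \cite{PT}, and Gasteratos \& Pannier
\cite{GP}. In particular, \cite[Theorem 4.18]{GP} is a singular It\^o formula
on a weighted Sobolev space, obtained by applying the Hilbert space It\^o
formula to a shifted curve and then removing the shift. A weight compensates
for the singularity there too. That result concerns convolution kernels and
state dependent coefficients, while \cite{VZ} allows general path dependent
coefficients with two time variables. Finally, Cuchiero, Hager, Pachschw\"oll,
\& Pelizzari \cite{CHPP} applied the finite dimensional It\^o formula to the
processes $t\mapsto Z^t_s$ in order to derive stochastic Taylor expansions.

Section \ref{sect-main} proves the formula under a bound in the norm
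\eqref{norm}. Sections \ref{sect-regular} and \ref{sect-singular} check this
bound in the two settings of \cite{VZ}, and the Appendix proves the continuity
of $Z$. No result of the papers above is used in the proofs.

\section{Functional It\^o formula}

Let $W$ be a $k$-dimensional Brownian motion on a filtered probability space
satisfying the usual conditions. Write $\Omega:=C([0,T],\R^d)$, and let
$\|\cdot\|$ denote the supremum norm of a path over its domain. We fix a
continuous adapted solution $X$ of
\begin{equation}\label{X}
X_t=x_t+\int_0^tb(t;r,X)dr+\int_0^t\sigma(t;r,X)dW_r,\qquad 0\le t\le T,
\end{equation}
where $x\in\Omega$. Any weak solution will do. Throughout, $\varphi$ stands
for $b$ or for any column of $\sigma$. It is measurable and satisfies
$\varphi(s;r,\omega)=\varphi(s;r,\omega_{r\wedge\cdot})$. The letter $G$
denotes a nondecreasing function from $[0,\infty)$ to itself. In \cite{VZ},
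$x$ is constant and $G(a)=C(1+a^\kappa)$.

As we shall check, both the regular and the singular coefficients of \cite{VZ}
satisfy the following condition.

\begin{assum}\label{assum}
There exist $\gamma\in[0,\frac12)$, $\lambda\in(0,1]$ and $G$ such that, for
$\omega\in\Omega$ and $0\le r<s\le s'\le T$,
\begin{equation}\label{coeff}
|\varphi(s;r,\omega)|\le\frac{G(\|\omega\|)}{(s-r)^{\gamma}},\qquad
|\varphi(s';r,\omega)-\varphi(s;r,\omega)|
\le\frac{G(\|\omega\|)(s'-s)^\lambda}{(s-r)^{\gamma}} .
\end{equation}
\end{assum}

The state variable, written $X\otimes_t\Theta^t$ in \cite{VZ}, is the path
$Z^t$ given by
\begin{equation}\label{Z}
Z^t_s:=x_s+\int_0^{t\wedge s}b(s;r,X)dr
+\int_0^{t\wedge s}\sigma(s;r,X)dW_r,\qquad (t,s)\in[0,T]^2 .
\end{equation}
Under Assumption \ref{assum} this field has a jointly continuous version
(Lemma \ref{lem-cont}), which we always use. Almost surely,
$Z^t_s=Z^{t\wedge s}_s$ and $Z^s_s=X_s$ for all $t,s$.

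\subsection{The path derivatives}

We recall the definitions of \cite[Section 3.1]{VZ}. Put
$\Omega_t:=C([t,T],\R^d)$, $\Lambda:=[0,T]\times\Omega$, and
\[
\Lb:=\big\{(t,\omega):\ t\in[0,T],\ \omega:[0,T]\to\R^d
\text{ c\`adl\`ag},\ \omega|_{[t,T]}\in\Omega_t\big\},
\]
with the distance $|t-t'|+\|\omega-\omega'\|$. For $u:\Lb\to\R$, the time
derivative $\partial_tu(t,\omega)$ is the right derivative in $t$ with
$\omega$ fixed. The spatial derivatives $\Du(t,\omega)$ and $\DDu(t,\omega)$
are the bounded linear and bilinear forms on $\Omega_t$ such that, for each
$\eta'\in\Omega_t$ and as $\eta\to0$ in $\Omega_t$,
\begin{align*}
u(t,\omega+\eta\mathbf 1_{[t,T]})-u(t,\omega)
&=\la\Du(t,\omega),\eta\ra+o(\|\eta\|),\\
\la\Du(t,\omega+\eta\mathbf 1_{[t,T]})-\Du(t,\omega),\eta'\ra
&=\la\DDu(t,\omega),(\eta,\eta')\ra+o(\|\eta\|).
\end{align*}
A direction defined on a larger interval acts through its restriction to
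$[t,T]$.

\begin{defn}\label{defn}
(i) We write $u\in C^{1,2}(\Lb)$ if these derivatives exist and the functions
$u$, $\partial_tu$, $\la\Du,\eta\ra$, $\la\DDu,(\eta,\eta')\ra$ are continuous
on $\Lb$ for all fixed $\eta,\eta'\in\Omega$. (There is no right derivative at
$t=T$. Near a point $(T,\omega)$ we ask only that $\partial_tu$ be bounded.)

(ii) Such a function has $\gamma$-bounded derivatives if every point of $\Lb$
has a neighborhood and a constant $A$ such that, for $(t,\omega)$ in that
neighborhood with $t<T$ and for $\eta,\eta'\in\Omega_t$,
\begin{equation}\label{bound}
|\la\Du(t,\omega),\eta\ra|\le A\|\eta\|_{t,\gamma},\qquad
|\la\DDu(t,\omega),(\eta,\eta')\ra|\le A\|\eta\|_{t,\gamma}\|\eta'\|_{t,\gamma}.
\end{equation}
\end{defn}

In \cite{VZ}, a smooth function on $\Lambda$ is by definition the restriction
of a smooth function on $\Lb$, whose derivatives it inherits. It is therefore
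enough to prove the formula for functions on $\Lb$. The next statement,
corresponding to \cite[Proposition 3.7]{VZ}, says that the choice of extension
is irrelevant. We deduce it from the formula in Section \ref{sect-regular}.

\begin{prop}\label{prop}
If $u\in C^{1,2}(\Lb)$ vanishes on $\Lambda$, then so do $\partial_tu$,
$\la\Du,\eta\ra$ and $\la\DDu,(\eta,\eta)\ra$, for every $\eta\in\Omega$.
\end{prop}

\subsection{Functional It\^o formula under a weighted bound}\label{sect-main}

For $(t,\omega)\in\Lambda$ and $0<\delta\le T-t$, set
\[
\varphi^{t,\omega}_s:=\varphi(s;t,\omega),\quad s\in(t,T];\qquad
\varphi^{\delta,t,\omega}_s:=\varphi(s\vee(t+\delta);t,\omega),\quad s\in[0,T].
\]
The path $\varphi^{t,\omega}$ may be unbounded, but
$\varphi^{\delta,t,\omega}\in\Omega$. Following \cite{VZ}, we define
\begin{equation}\label{limits}
\begin{aligned}
\la\Du(t,\omega),\varphi^{t,\omega}\ra
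&:=\lim_{\delta\downarrow0}\la\Du(t,\omega),\varphi^{\delta,t,\omega}\ra,\\
\la\DDu(t,\omega),(\varphi^{t,\omega},\varphi^{t,\omega})\ra
&:=\lim_{\delta\downarrow0}
\la\DDu(t,\omega),(\varphi^{\delta,t,\omega},\varphi^{\delta,t,\omega})\ra .
\end{aligned}
\end{equation}
Along the solution we abbreviate $\varphi^r:=\varphi^{r,X}=\varphi^{r,Z^r}$
and $\varphi^{\delta,r}:=\varphi^{\delta,r,X}$. Terms containing $\sigma$ are
summed over its columns $\sigma_l$, that is,
$\la\Du,\sigma\ra dW=\sum_l\la\Du,\sigma_l\ra dW^l$ and
$\la\DDu,(\sigma,\sigma)\ra=\sum_l\la\DDu,(\sigma_l,\sigma_l)\ra$.

\begin{thm}\label{thm-main}
Let Assumption \ref{assum} hold, and let $u\in C^{1,2}(\Lb)$ have
$\gamma$-bounded derivatives for the same $\gamma$. Then the limits
\eqref{limits} exist for all $(t,\omega)\in\Lambda$ with $t<T$. Moreover,
almost surely, for all $t\in[0,T]$,
\begin{equation}\label{Ito}
\begin{aligned}
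u(t,Z^t)&=u(0,x)+\int_0^t\la\Du(r,Z^r),\sigma^r\ra dW_r\\
&\quad+\int_0^t\Big[\partial_tu(r,Z^r)+\la\Du(r,Z^r),b^r\ra
+\frac12\la\DDu(r,Z^r),(\sigma^r,\sigma^r)\ra\Big]dr .
\end{aligned}
\end{equation}
\end{thm}

We shall use the following standard property of the It\^o integral
\cite[Proposition 3.2.26]{KS}. If $f^n,f$ are progressively measurable with
square integrable paths, then
\begin{equation}\label{conv}
\int_0^t|f^n_r-f_r|^2dr\to0\ \text{ a.s.}\quad\Longrightarrow\quad
\int_0^tf^n_rdW_r\to\int_0^tf_rdW_r\ \text{ in probability.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
To treat the two spatial derivatives together, write
\[
\Phi(t,\omega;\eta):=\big(\la\Du(t,\omega),\eta\ra,\
\la\DDu(t,\omega),(\eta,\eta)\ra\big)\in\R^2 .
\]
At any point where \eqref{bound} holds, linearity and bilinearity give
\begin{equation}\label{Lip}
|\Phi(t,\omega;\eta)-\Phi(t,\omega;\eta')|\le A(1+2M)\|\eta-\eta'\|_{t,\gamma}
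\quad\text{if }\ \|\eta\|_{t,\gamma},\|\eta'\|_{t,\gamma}\le M .
\end{equation}
By \eqref{coeff}, with $M=G(\|\omega\|)$,
\begin{equation}\label{trunc}
\|\varphi^{\delta,t,\omega}\|_{t,\gamma}\le M,\qquad
\|\varphi^{\delta,t,\omega}-\varphi^{t,\omega}\|_{t,\gamma}\le M\delta^\lambda .
\end{equation}
Hence $\Phi(t,\omega;\varphi^{\delta,t,\omega})$ is Cauchy as
$\delta\downarrow0$, and the limits \eqref{limits} exist. We denote this pair
of limits by $\Phi(t,\omega;\varphi^{t,\omega})$; it is bounded by $A(1+2M)M$.
We now prove \eqref{Ito} in three steps.

\medskip
\textit{Step 1. Interpolation.} Fix $t\in(0,T)$ with $t/T$ dyadic. Let
$h:=2^{-n}T$, $t_j:=jh$ for $j\ge0$, and $t_{-1}:=0$. Take $n$ so large that
$t=t_m$ for some $m$ and $t+h<T$. Let $\Pi\eta$ be the piecewise linear
interpolation of a path $\eta$ at the grid points. For $r\in[0,t]$, define the
c\`adl\`ag path
\[
Z^{n,r}_s:=(\Pi Z^{r\wedge t_{j-1}})_s,\qquad
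s\in[t_j,t_{j+1})\cap[0,T],\quad 0\le j\le2^n .
\]
Thus $Z^{n,r}_s$ is a convex combination of values of $Z$ at points within
$2h$ of $(r\wedge s,s)$ in each coordinate. Since $Z^r_s=Z^{r\wedge s}_s$ and
$Z$ is uniformly continuous,
\begin{equation}\label{unif}
\sup_{r\le t}\|Z^{n,r}-Z^r\|\to0\quad\text{a.s.}
\end{equation}
It also follows from the definition that, for $1\le i\le m$,
\begin{equation}\label{frozen}
Z^{n,r}=Z^{n,t_{i-1}}\mathbf 1_{[0,t_{i+1})}+(\Pi Z^r)\mathbf 1_{[t_{i+1},T]},
\qquad r\in[t_{i-1},t_i].
\end{equation}

\medskip
\textit{Step 2. An exact identity.} Fix $1\le i\le m$. The path
$Z^{n,t_{i-1}}$ is continuous on $[t_i,T]$. A continuous function with a
continuous right derivative is $C^1$, so
\begin{equation}\label{time}
u(t_{i+1},Z^{n,t_{i-1}})-u(t_i,Z^{n,t_{i-1}})
=\int_{t_{i-1}}^{t_i}\partial_tu(r+h,Z^{n,t_{i-1}})dr .
\end{equation}

Next let $r\in[t_{i-1},t_i]$. The first piece of \eqref{frozen} is a linear
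function of the $\mathcal F_{t_{i-1}}$-measurable vector
$\xi:=(Z^{t_{j-1}}_{t_j},Z^{t_{j-1}}_{t_{j+1}})_{0\le j\le i}$. The second is a
linear function of $Y_r:=(Z^r_{t_j})_{i<j\le2^n}$, and by \eqref{Z},
\[
dZ^r_{t_j}=b^r_{t_j}dr+\sigma^r_{t_j}dW_r,\qquad j>i .
\]
Therefore $u(t_{i+1},Z^{n,r})=F(\xi,Y_r)$ for a deterministic function $F$ on
a Euclidean space. Adding $(\eta_{t_j})_{j>i}$ to the second argument $y$ of
$F$ adds $(\Pi\eta)\mathbf 1_{[t_{i+1},T]}$ to the path. So the first and
second derivatives of $F$ in such directions are $\la\Du,\Pi\eta\ra$ and
$\la\DDu,(\Pi\eta,\Pi\eta')\ra$, and $F$, $\partial_yF$, $\partial^2_{yy}F$
are jointly continuous.

The classical It\^o formula now applies to $F(\xi,Y_r)$ on $[t_{i-1},t_i]$.
(For smooth $F$, regard $\xi$ as a constant process. In general, mollify $F$,
which approximates $F,\partial_yF,\partial^2_{yy}F$ locally uniformly, and use
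\eqref{conv}.) Add \eqref{time} to the result and sum over $i$. With
$\underline r:=t_{i-1}$ and $\bar r:=t_{i+1}$ for $r\in[t_{i-1},t_i)$, we obtain
\begin{equation}\label{discrete}
\begin{aligned}
u(t+h,Z^{n,t})&=u(h,Z^{n,0})
+\int_0^t\la\Du(\bar r,Z^{n,r}),\Pi\sigma^r\ra dW_r
+\int_0^t\partial_tu(r+h,Z^{n,\underline r})dr\\
&\quad+\int_0^t\Big[\la\Du(\bar r,Z^{n,r}),\Pi b^r\ra
+\frac12\la\DDu(\bar r,Z^{n,r}),(\Pi\sigma^r,\Pi\sigma^r)\ra\Big]dr .
\end{aligned}
\end{equation}
Here $\Pi\varphi^r$ is needed only on $[\bar r,T]$, where it is well defined.

\medskip
\textit{Step 3. The limit.} Fix a sample point at which $Z$ is continuous and
\eqref{unif} holds, and put $M:=G(\|X\|)$. The set $\{(r,Z^r):0\le r\le T\}$
is compact in $\Lb$. So on some $\varepsilon$-neighborhood of it,
$\partial_tu$ is bounded and \eqref{bound} holds with a single constant $A$.
By \eqref{unif}, for large $n$ all the points at which the derivatives in
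\eqref{discrete} are evaluated lie in this neighborhood. In particular, the
terms with $u$ and $\partial_tu$ converge to their counterparts in \eqref{Ito}.

For the other terms, let $s\in[t_j,t_{j+1}]\subset[\bar r,T]$. Since
$\bar r\ge r+h$, we have $s-\bar r\le t_j-r$. By \eqref{coeff},
$|(\Pi\varphi^r)_s|\le M(t_j-r)^{-\gamma}$ and
$|(\Pi\varphi^r)_s-\varphi^r_s|\le Mh^\lambda(t_j-r)^{-\gamma}$. Hence
\[
\|\Pi\varphi^r\|_{\bar r,\gamma}\le M,\qquad
\|\Pi\varphi^r-\varphi^r\|_{\bar r,\gamma}\le Mh^\lambda .
\]
The first inequality bounds $\Phi(\bar r,Z^{n,r};\Pi\varphi^r)$ by
$A(1+2M)M$. The second, together with \eqref{Lip}, \eqref{trunc} and
$\|\cdot\|_{\bar r,\gamma}\le\|\cdot\|_{r,\gamma}$, gives
\[
\big|\Phi(\bar r,Z^{n,r};\Pi\varphi^r)-\Phi(\bar r,Z^{n,r};\varphi^{\delta,r})\big|
\le A(1+2M)M(h^\lambda+\delta^\lambda).
\]
The direction $\varphi^{\delta,r}\in\Omega$ does not depend on $n$, so
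$\Phi(\bar r,Z^{n,r};\varphi^{\delta,r})\to\Phi(r,Z^r;\varphi^{\delta,r})$ by
Definition \ref{defn}(i). Letting $n\to\infty$ and then $\delta\downarrow0$,
we conclude that
\[
\Phi(\bar r,Z^{n,r};\Pi\varphi^r)\to\Phi(r,Z^r;\varphi^r)
\qquad\text{for every }r\in[0,t).
\]

Thus, almost surely, each integrand in \eqref{discrete} converges pointwise
and boundedly to the corresponding integrand in \eqref{Ito}, which is
therefore progressively measurable. Bounded convergence and \eqref{conv} yield
\eqref{Ito} for our fixed $t$. Finally, the integrands in \eqref{Ito} are
pathwise bounded on $[0,T)$. Both sides are therefore continuous on $[0,T]$,
and \eqref{Ito} holds for all $t$ simultaneously.
\end{proof}

\subsection{The regular case}\label{sect-regular}

\begin{thm}\label{thm-regular}
Suppose that $\varphi(s;r,\omega)$ is differentiable in $s\in[r,T]$, with
$|\varphi|,|\partial_s\varphi|\le G(\|\omega\|)$. Then \eqref{Ito} holds for
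every $u\in C^{1,2}(\Lb)$, and the pairings in it are the ordinary ones on
$\Omega_r$.
\end{thm}

This contains \cite[Theorem 3.10]{VZ}. That theorem assumes in addition that
$\|X\|$ has all moments, that the derivatives of $u$ grow polynomially, and
that $\DDu$ satisfies a uniform continuity estimate. Whether these conditions
on $u$ can be relaxed was left open in \cite[Remark 3.5]{VZ}.

\begin{proof}
Assumption \ref{assum} holds with $\gamma=0$ and $\lambda=1$. Since
$\varphi^{\delta,t,\omega}\to\varphi(\cdot\,;t,\omega)$ uniformly on $[t,T]$,
the limits \eqref{limits} are the ordinary pairings. For $\gamma=0$, condition
\eqref{bound} says that the norms of $\Du$ and $\DDu$ are locally bounded.
This is immediate under the growth hypothesis of \cite{VZ}. It also holds
without it: along any convergent sequence in $\Lb$ these forms converge
pointwise on the Banach space $\Omega$, so their norms are bounded by the
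Banach--Steinhaus theorem, applied twice for $\DDu$. Now use Theorem
\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The claim on $\partial_tu$ follows from its definition. For the others we use
uniqueness of the semimartingale decomposition, as do \cite{CF2,VZ}. Fix
$(t_0,\omega)\in\Lambda$ with $t_0<T$ and a Lipschitz $\eta\in\Omega$. Apply
Theorem \ref{thm-regular} with $k=1$, $x=\omega$, $b=0$ and
$\sigma(s;r)=\eta_s\mathbf 1_{\{r\ge t_0\}}$. Since $u(t,Z^t)=0$ for all $t$,
both the local martingale part and the drift in \eqref{Ito} vanish. On
$[t_0,T)$ their integrands are the continuous processes $\la\Du(r,Z^r),\eta\ra$
and $\frac12\la\DDu(r,Z^r),(\eta,\eta)\ra$. These must vanish at $r=t_0$,
where $Z^{t_0}=\omega$. General $\eta$ follows by density, and $t_0=T$ by
continuity.
\end{proof}

\subsection{The singular case}\label{sect-singular}

For $t<T$ and $\delta>0$, let $\Omega_t^\delta$ be the set of
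$\eta\in\Omega_t$ with support in $[t,t+\delta]$.

\begin{thm}\label{thm-singular}
Let $0<H<\frac12$ and $\alpha>\frac12-H$. Suppose that $\varphi(s;r,\omega)$
is differentiable in $s\in(r,T]$, with
\begin{equation}\label{KH}
|\varphi(s;r,\omega)|\le G(\|\omega\|)(s-r)^{H-\frac12},\qquad
|\partial_s\varphi(s;r,\omega)|\le G(\|\omega\|)(s-r)^{H-\frac32}.
\end{equation}
Let $u\in C^{1,2}(\Lb)$ satisfy, for $(t,\omega)\in\Lb$, $0<\delta\le T-t$ and
$\eta,\eta'\in\Omega_t^\delta$,
\begin{equation}\label{vanish}
\begin{aligned}
|\la\Du(t,\omega),\eta\ra|&\le G(\|\omega\|)\,\delta^\alpha\|\eta\|,\\
|\la\DDu(t,\omega),(\eta,\eta')\ra|
&\le G(\|\omega\|)\,\delta^{2\alpha}\big\||\eta||\eta'|\big\| .
\end{aligned}
\end{equation}
Then the limits \eqref{limits} exist and \eqref{Ito} holds.
\end{thm}

This contains \cite[Theorem 3.17]{VZ}. Indeed, for polynomial $G$, \eqref{KH}
is Assumption 3.15 of that paper and \eqref{vanish} is part (i) of its
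Definition 3.16. We need neither part (ii) of that definition nor the
additional hypotheses listed after Theorem \ref{thm-regular}. The following
lemma converts \eqref{vanish} into a weighted bound.

\begin{lem}\label{lem-weight}
Let $0<\gamma<\alpha$ and $t<T$. Let $L$ be a linear form on $\Omega_t$ with
$|L\eta|\le N\delta^\alpha\|\eta\|$ for all $\delta>0$ and
$\eta\in\Omega_t^\delta$. Then $|L\eta|\le cN\|\eta\|_{t,\gamma}$ for all
$\eta\in\Omega_t$, where $c$ depends only on $\alpha,\gamma,T$.
\end{lem}

\begin{proof}
Taking $\delta=T$ shows that $L$ is bounded. By the Riesz representation
theorem, $L\eta=\int\eta\cdot d\mu$ for an $\R^d$-valued measure $\mu$ on
$[t,T]$. The total variation of $\mu$ on a relatively open set is the supremum
of $L\eta$ over $\eta$ supported in that set with $\|\eta\|\le1$. Thus
$|\mu|(\{s:s-t<\delta\})\le N\delta^\alpha$ for all $\delta>0$. In particular
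$\mu$ has no atom at $t$. Summing over the sets
$\{2^{-j}T\le s-t<2^{1-j}T\}$, we get
\[
\int_{(t,T]}(s-t)^{-\gamma}\,|\mu|(ds)
\le N\sum_{j\ge0}(2^{-j}T)^{-\gamma}(2^{1-j}T)^\alpha=:cN<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-singular}]
Choose $\gamma$ with $\frac12-H<\gamma<\alpha\wedge\frac12$, and put
$\lambda:=\gamma+H-\frac12\in(0,1)$. We check the hypotheses of Theorem
\ref{thm-main}, writing $M:=G(\|\omega\|)$.

\medskip
\textit{Step 1. The coefficients.} Since $H-\frac12=\lambda-\gamma$,
\eqref{KH} gives $|\varphi(s;r,\omega)|\le MT^\lambda(s-r)^{-\gamma}$. For
$r<s\le s'$, the triangle and mean value inequalities give
\[
|\varphi(s';r,\omega)-\varphi(s;r,\omega)|
\le2M(s-r)^{\lambda-\gamma}\Big(1\wedge\frac{s'-s}{s-r}\Big)
\le2M\frac{(s'-s)^\lambda}{(s-r)^\gamma},
\]
because $1\wedge a\le a^\lambda$. So Assumption \ref{assum} holds.

\medskip
\textit{Step 2. The derivatives.} The bounds \eqref{vanish} remain true for
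$\delta>T-t$, as then $\Omega_t^\delta=\Omega_t^{T-t}$. Lemma \ref{lem-weight}
gives the first bound in \eqref{bound}, with $A=cM$.

Write $B:=\DDu(t,\omega)$. We claim that
\begin{equation}\label{product}
|B(\eta,\eta')|\le4^\alpha M(\delta\delta')^\alpha\|\eta\|\|\eta'\|,\qquad
\eta\in\Omega_t^\delta,\quad\eta'\in\Omega_t^{\delta'} .
\end{equation}
Suppose $\delta\le\delta'$, the other case being symmetric. Take a continuous
$\chi:[t,T]\to[0,1]$ which equals $1$ up to $t+\delta$ and $0$ beyond
$t+2\delta$. Then $|\eta||(1-\chi)\eta'|=0$, so $B(\eta,(1-\chi)\eta')=0$ by
\eqref{vanish}. Hence
$|B(\eta,\eta')|=|B(\eta,\chi\eta')|\le M(2\delta)^{2\alpha}\|\eta\|\|\eta'\|$,
which proves \eqref{product}.

Lemma \ref{lem-weight}, applied to $B(\cdot,\eta')$, now gives
\[
|B(\eta,\eta')|\le c\,4^\alpha M\|\eta\|_{t,\gamma}\,(\delta')^\alpha\|\eta'\|,
\qquad\eta\in\Omega_t,\quad\eta'\in\Omega_t^{\delta'} .
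\]
Applying it again, to $B(\eta,\cdot)$, gives the second bound in
\eqref{bound} with $A=c^24^\alpha M$. Since $M$ is locally bounded in
$\omega$, $u$ has $\gamma$-bounded derivatives.
\end{proof}

\begin{rem}
The second inequality in \eqref{vanish} was used only to obtain
\eqref{product}. Theorem \ref{thm-singular} therefore remains true if
\eqref{product} is assumed in its place, as in \cite{BJP}.
\end{rem}

\section{Appendix}

It remains to justify the choice of a continuous version of \eqref{Z}.

\begin{lem}\label{lem-cont}
Under Assumption \ref{assum}, the field $Z$ has a version which is continuous
on $[0,T]^2$.
\end{lem}

\begin{proof}
We may subtract $x$. For $R\in\mathbb N$ let
$\tau:=\inf\{r:|X_r|\ge R\}\wedge T$, and let $\tilde Z^t_s$ be the sum of the
two integrals in \eqref{Z} stopped at $\tau$. Its integrands are
$f^t_s(r):=\varphi(s;r,X)\mathbf 1_{\{r<t\wedge s\wedge\tau\}}$. Since
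$\varphi$ is adapted, \eqref{coeff} holds along $X$ for $r<\tau$ with the
deterministic constant $G(R)$.

Take two points with $a:=t\wedge s\le a':=t'\wedge s'$, and put
$\varepsilon:=|t-t'|+|s-s'|$ and $\nu:=\lambda\wedge(\frac12-\gamma)>0$. Then
$s,s'\ge a$ and $a'-a\le\varepsilon$, so
\[
\int_0^T|f^t_s-f^{t'}_{s'}|^2dr
\le G(R)^2\Big[\varepsilon^{2\lambda}\int_0^a(a-r)^{-2\gamma}dr
+\int_a^{a'}(a'-r)^{-2\gamma}dr\Big]\le C\varepsilon^{2\nu}.
\]
The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities give
$\mathbb E|\tilde Z^t_s-\tilde Z^{t'}_{s'}|^p\le C_p\varepsilon^{\nu p}$ for
all $p\ge2$. By Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY}, a
two parameter field satisfying this bound with $\nu p>2$ has a continuous
version. Finally, $\tilde Z^t_s=Z^t_s-x_s$ a.s.\ on $\{\|X\|<R\}$ for each
$(t,s)$. These events increase to a set of probability one as $R\to\infty$, so
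the continuous versions patch together.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJP}
Bonesini, Ofelia; Jacquier, Antoine; Pannier, Alexandre
\textit{Rough volatility, path-dependent PDEs and weak rates of convergence},
arXiv:2304.03042.

\bibitem{CF1}
Cont, Rama; Fourni\'e, David-Antoine
\textit{Change of variable formulas for non-anticipative functionals on path
space}, \textsl{J. Funct. Anal.} 259 (2010), no. 4, 1043--1072.

\bibitem{CF2}
Cont, Rama; Fourni\'e, David-Antoine
\textit{Functional It\^o calculus and stochastic integral representation of
martingales}, \textsl{Ann. Probab.} 41 (2013), no. 1, 109--133.

\bibitem{CHPP}
Cuchiero, Christa; Hager, Paul P.; Pachschw\"oll, Julian; Pelizzari, Luca
\textit{Stochastic Taylor expansions for Volterra equations and their
geometry}, arXiv:2611.33047.

\bibitem{Dupire}
Dupire, Bruno \textit{Functional It\^o calculus},
\textsl{Quant. Finance} 19 (2019), 721--729.

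\bibitem{GP}
Gasteratos, Ioannis; Pannier, Alexandre
\textit{Kolmogorov equations for stochastic Volterra processes with singular
kernels}, arXiv:2509.21608.

\bibitem{Huber}
Huber, Florian
\textit{Markovian lifts of stochastic Volterra equations in Sobolev spaces:
solution theory, an It\^o formula and invariant measures}, arXiv:2406.10352.

\bibitem{KS}
Karatzas, Ioannis; Shreve, Steven E.
\textsl{Brownian Motion and Stochastic Calculus}, 2nd edition, Springer, 1991.

\bibitem{PT}
Possama\"i, Dylan; Talbi, Mehdi
\textit{Optimal control of Volterra integral diffusions and application to
contract theory}, arXiv:2511.09701.

\bibitem{RY}
Revuz, Daniel; Yor, Marc
\textsl{Continuous Martingales and Brownian Motion}, Springer, 1991.

\bibitem{VZ}
Viens, Frederi; Zhang, Jianfeng
\textit{A martingale approach for fractional Brownian motions and related path
dependent PDEs}, \textsl{Ann. Appl. Probab.} 29 (2019), no. 6, 3489--3540.

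\end{thebibliography}
\end{document}
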